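# Graphs that are $k$-homogeneous for a single $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $k$-homogeneous if every isomorphism between induced subgraphs on exactly $k$ vertices extends to an automorphism. Ahlman classified the countably infinite graphs that are $k$-homogeneous for all large $k$. We assume $k$-homogeneity for one value of $k$ only, and allow any graph, finite or infinite, with at least $3k-3$ vertices. We prove that such a graph is either $j$-homogeneous for every $j\le k$ or belongs, up to complementation, to one of five explicit families. For each exceptional graph we determine exactly which $k$ occur. For every $k\ge 10$ the classification fails at $3k-9$ vertices.

## 1. Introduction

Graphs are simple and subgraphs are induced. A *partial isomorphism* of a graph $M$ is an isomorphism between two subgraphs of $M$. Its *size* is the cardinality of its domain. The graph $M$ is

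- *$k$-homogeneous* if every partial isomorphism of size exactly $k$ extends to an automorphism;
- *${\le}k$-homogeneous* if it is $j$-homogeneous for all $j\le k$;
- *homogeneous* if it is $j$-homogeneous for all finite $j$.

Many authors use "$k$-homogeneous" for the second notion. This paper concerns the difference between the first two.

Write $K_{s\times t}$ for the complete multipartite graph with $s$ parts of size $t$, and $sK_t$ for its complement. The symbols $\sqcup$ and $\square$ denote disjoint union and Cartesian product.

### Previous results

Lachlan and Woodrow [9] classified the countably infinite homogeneous graphs. Ahlman [1] proved that a countably infinite graph is $j$-homogeneous for **all** sufficiently large $j$ if and only if it is homogeneous or, up to complementation, is of type 1, 2 or 3 below with $s=\aleph_0$. He gave the values of $j$ from which homogeneity holds for types 1 and 2, but not for type 3. He also pointed out that no classification of the finite $k$-homogeneous graphs was known. Chia and Kok [5] obtained partial results on disconnected graphs with a related single-$k$ property.

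The finite ${\le}k$-homogeneous graphs are known for $k\ge2$. See [4] for $k=3$ and [2] for $k=4$. For $k\ge5$ the answer is the following theorem, which is the only classification used in our main proof.

**Theorem A** (Gardiner [7], Cameron [3]). *A finite graph is ${\le}5$-homogeneous if and only if it is homogeneous. The finite homogeneous graphs are $aK_c$, $K_{a\times c}$, $C_5$ and $K_3\square K_3$.*

More recently, Heinrich, Schneider and Schweitzer [8] treated finite vertex-coloured graphs, and Li, Yin and Zhou [10] treated finite $k$-set-homogeneous graphs. Both papers impose their hypothesis at every size up to $k$. For infinite graphs there is no analogue of Theorem A: Droste and Macpherson [6] showed that for every $k$ there are countably infinite ${\le}k$-homogeneous graphs that are not $(k+1)$-homogeneous.

### The new result

Let $s\ge3$ be a cardinal and let $t,u$ be positive integers. Each graph below has two *sides* $P$ and $Q$. The side $P$ induces $K_{s\times t}$, with parts $P_i$.

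- In $K_{s\times t}\sqcup H$, the side $Q$ induces $H$ and there are no edges between the sides.
- In $L(s;t,u)$, the side $Q$ induces $K_{s\times u}$, with parts $Q_i$.
- In $C(s;t,u)$, the side $Q$ induces $sK_u$, with components $Q_i$.

In the last two graphs, a vertex of $P_i$ is adjacent to a vertex of $Q_l$ if and only if $i=l$.

| Type | Graph | Conditions | $\beta$ |
|---|---|---|---|
| 1 | $K_{s\times t}\sqcup K_{s\times t}$ | $t\ge2$ | $2t$ |
| 2 | $L(s;t,t)$ | none | $4t$ |
| 3 | $K_{s\times t}\sqcup H$ | $H$ finite, nonempty, homogeneous | see (1) |
| 4 | $L(s;t,u)$ | $s$ finite, $t>u$ | $\max\{2t+2u,\ 2su\}$ |
| 5 | $C(s;t,u)$ | $s$ finite, $t\ge2u$ | $2t+(s-2)u+1$ |

For type 3, let $d$ be the valency of $H$. Call a nonempty set $S$ of vertices of $H$ *admissible* if the graph it induces embeds in $K_{s\times t}$. Let $R(S)$ be the set of vertices of $H$ outside $S$ with no neighbour in $S$. Put

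$$\beta=\max\Big\{\,t+|H|-d,\ \max_{S\text{ admissible}}\big(2|S|+|R(S)|\big)\Big\}.\tag{1}$$

Closed forms for (1) are given at the end of Section 2.

**Theorem 1.** *Let $k\ge3$, and let $M$ be a finite or infinite graph with at least $3k-3$ vertices. Then $M$ is $k$-homogeneous if and only if exactly one of the following holds.*

*(i) $M$ is ${\le}k$-homogeneous.*

*(ii) $M$ or its complement is a graph in the table with $\beta<k$.*

*In case (ii), for a positive integer $j\le |M|$, the graph $M$ is $j$-homogeneous if and only if either $j>\beta$, or $j=1$ and the type is 1 or 2.*

Nothing is lost by taking $k\ge3$. In a $2$-homogeneous graph any two vertices can be interchanged, so the graph is $1$-homogeneous.

Theorem 1 improves Ahlman's theorem in three ways.

1. It assumes homogeneity at one size instead of at all large sizes. This is new even for countably infinite graphs.
2. It covers uncountable graphs and all finite graphs of order at least $3k-3$. Two further families appear in the finite case.
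3. It gives the exact range of $k$ for every exceptional graph.

The theorem is a graph analogue of the Livingstone–Wagner theorem [11], by which a group of degree $n\ge 2k$ that is transitive on $k$-sets is transitive on $(k-1)$-sets. Our bound on the order is best possible up to an additive constant.

**Theorem 2.** *For every $k\ge10$, the graph $K_3\square K_{k-3}$, which has $3k-9$ vertices, is $k$-homogeneous but satisfies neither (i) nor (ii).*

We do not decide the five orders from $3k-8$ to $3k-4$.

Section 2 analyses the graphs in the table. Section 3 shows that a $k$-homogeneous graph of order at least $3k-3$ that fails (i) splits canonically into two sides. Section 4 identifies the sides and completes the proof of Theorem 1. Section 5 proves Theorem 2. Section 6 gives consequences, including all possibilities for the set of $k$ for which an infinite graph is $k$-homogeneous.

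## 2. The exceptional graphs

For types 1 and 2, call a partial isomorphism *good* if it keeps every vertex of its domain on its own side, or moves every vertex of its domain to the other side. For types 3, 4 and 5, call it good if it keeps every vertex on its own side. All other partial isomorphisms are *bad*.

**Lemma 3.** *In every graph in the table, each finite good partial isomorphism extends to an automorphism, and the largest size of a bad partial isomorphism is $\beta$.*

*Proof.* Types 1 and 2 have an automorphism interchanging the sides. So for the first assertion it suffices to extend a finite side-preserving map $f$. In types 1 and 3 this is possible because both sides are homogeneous. In types 2, 4 and 5, whether two distinct vertices have the same index $i$ is determined by their sides and their adjacency. Hence $f$ induces a finite partial injection on the indices. Extend this to a permutation of the indices, and then extend $f$ on each $P_i$ and $Q_i$.

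For the second assertion, let $f:X\to Y$ be a bad partial isomorphism. Its inverse is also bad.

**Type 1.** If $xy$ is an edge, a vertex lies on the side containing $xy$ exactly when it is adjacent to $x$ or $y$. So a partial isomorphism whose domain contains an edge is good. Thus $X$ is independent and $|X|\le2t$.

On the independent set $P_1\cup Q_1$, where $Q_1$ is a part of $Q$, the transposition of a vertex of $P_1$ with a vertex of $Q_1$ is bad, since $t\ge2$. It has size $2t$.

**Types 2 and 4.** Put $u=t$ for type 2. Every triangle lies within one side, and a vertex lies on that side exactly when it is adjacent to at least two vertices of the triangle. So if $X$ contains a triangle, then $f$ preserves or interchanges the sides. Since $f$ is bad, the type is 4 and $f$ interchanges them, whence $|X|\le2|Q|=2su$. In type 4 this size is attained by interchanging each $Q_i$ with a $u$-subset of $P_i$.

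If $X$ contains no triangle, it meets at most two parts on each side, so $|X|\le2t+2u$. The set $P_1\cup P_2\cup Q_1\cup Q_2$ induces a complete bipartite graph with classes $P_1\cup Q_2$ and $P_2\cup Q_1$. On this set, the transposition of a vertex of $P_1$ with a vertex of $Q_2$ is a bad map of size $2t+2u$.

**Type 3.** Fix a vertex $v$ of $H$. On the set consisting of $P_1$, $v$ and the non-neighbours of $v$ in $H$, transpose $v$ with a vertex of $P_1$. This is a bad map of size $t+|H|-d$. For admissible $S$, interchanging $S$ with a copy of it in $P$ and fixing $R(S)$ gives a bad map of size $2|S|+|R(S)|$.

For the upper bound, put $X_{AB}=\{x\in X\cap A:f(x)\in B\}$ for $A,B\in\{P,Q\}$. There are no edges between any two of these four sets. Replacing $f$ by its inverse if necessary, assume $X_{PQ}\ne\emptyset$.

Suppose $X_{PP}\ne\emptyset$. A disconnected subgraph of $K_{s\times t}$ is independent, so $X\cap P$ is independent. The set $Y\cap P$ either equals $f(X_{PP})$ or is disconnected. So it too is independent, and $|Y\cap P|\le t$. A vertex of $f(X_{PQ})$ is isolated in $Y$, so $|Y\cap Q|\le|H|-d$. Hence $|Y|\le\beta$.

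Suppose $X_{PP}=\emptyset$. The set $S=f(X_{PQ})$ is admissible and $f(X_{QQ})\subseteq R(S)$, so
$$2|X_{PQ}|+|X_{QQ}|\le\beta.$$
We also have $2|X_{QP}|+|X_{QQ}|\le\beta$. This follows from the last inequality if $X_{QP}$ is empty, and by taking $S=X_{QP}$ otherwise. Averaging the two inequalities gives $|X|\le\beta$.

**Type 5.** Let $y\in Q_1$ and $y'\in P_i$ with $i\ne1$. The other vertices adjacent to both or neither of $y,y'$ form the set
$$W=P_1\cup(P_i\setminus\{y'\})\cup\bigcup_{l\ne1,i}Q_l,$$
which has size $\beta-2$. Transposing $y,y'$ and fixing $W$ gives a bad map of size $\beta$.

For the upper bound, after inverting $f$ and permuting indices if necessary, we may assume that some $x\in X\cap P_1$ has image $y\in Q_1$. Note that $t+su<\beta$, because $t\ge2u$.

Suppose $X\cap P_1=\{x\}$. Then $x$ has at most $(s-1)u$ non-neighbours in $X$. It has at most $t+u-1$ neighbours in $X$, as that is the degree of $y$. So $|X|\le t+su$.

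Otherwise choose $x'\in X\cap P_1$ with $x'\neq x$, and put $y'=f(x')$. Then $y,y'$ are non-adjacent and have the same neighbours in $Y$. In particular $y'\in P_i\cup Q_i$ for some $i\ne1$. If $y'\in P_i$, then $Y\subseteq W\cup\{y,y'\}$ and $|Y|\le\beta$. If $y'\in Q_i$, then $y,y'$ have no common neighbour, so $y$ is isolated in $Y$. Then $x$ is isolated in $X$, so $X\subseteq P_1\cup Q$ and $|X|\le t+su$. ∎

Badness is witnessed by two vertices in types 1 and 2, and by one vertex in the other types. Restricting a bad map of size $\beta$ therefore gives:

> **(B)** There are bad partial isomorphisms of every size $j$ with $2\le j\le\beta$. In types 3, 4 and 5 there is also one of size $1$.

**Corollary 4.** *Let $M$ be a graph in the table with $|M|>\beta$, and let $j\le|M|$ be a positive integer. Then $M$ is $j$-homogeneous if and only if either $j>\beta$, or $j=1$ and the type is 1 or 2.*

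*Proof.* As $|M|>\beta$, no automorphism is bad, so no bad partial isomorphism extends. Now apply Lemma 3 and (B). ∎

**Closed forms for (1).** If $S$ is admissible and independent, then $|S|\le t$ and $|S|+|R(S)|\le|H|-d$. So the inner maximum in (1) matters only for connected complete multipartite sets $S$. In $C_5$ those with an edge are the edge and the three-vertex path. In $K_3\square K_3$ there are also the triangle and the four-cycle. This gives the following values.

| $H$ | $\beta$ |
|---|---|
| $aK_c$ | $(a-1)c+\max\{t+1,\ 2\min(c,s)\}$ |
| $K_{a\times c}$, $a\ge2$ | $\max\{t+c,\ 2\min(a,s)\min(c,t)\}$ |
| $C_5$ | $5$ if $t=1$, and $\max\{t+3,6\}$ otherwise |
| $K_3\square K_3$ | $6$ if $t=1$, and $\max\{t+5,9\}$ otherwise |

## 3. Opposite vertices

Throughout Sections 3 and 4, $M$ is a $k$-homogeneous graph with vertex set $V$ and automorphism group $G$, and
$$h=k-2\ge1,\qquad n=|V|\ge 3h+3.$$

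For distinct vertices $a,b$, let $\operatorname{Ag}(a,b)$ be the set of vertices other than $a,b$ that are adjacent to both or to neither of them. Call $a$ and $b$ *opposite* if $|\operatorname{Ag}(a,b)|\le h$. Let $\Omega$ be the graph on $V$ whose edges are the opposite pairs, and let $\Omega(a)$ be the set of vertices opposite to $a$.

The graph $\Omega$ is $G$-invariant and is unchanged when $M$ is complemented. Unless qualified, "adjacent" and "neighbour" refer to $M$.

The first lemma pads a partial isomorphism with fixed vertices, a device that Ahlman [1] uses with large cliques.

**Lemma 5.** *Let $a,b$ be distinct and not opposite. If $A\subseteq\operatorname{Ag}(a,b)$ and $|A|\le k-1$, then some automorphism fixes $A$ pointwise and sends $a$ to $b$.*

*Proof.* Enlarge $A$ to a $(k-1)$-subset of $\operatorname{Ag}(a,b)$. Fixing this set and sending $a$ to $b$ is a partial isomorphism of size $k$. ∎

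Taking $|A|\le1$ gives:

> **(O)** Vertices in different $G$-orbits are opposite. Two neighbours of a vertex $z$ in different orbits of the stabiliser $G_z$ are opposite. The same holds for two non-neighbours of $z$.

**Lemma 6.** *The graph $\Omega$ has no triangle.*

*Proof.* Let $a,b,c$ be distinct. Every other vertex has the same adjacency to two of them, and so lies in $\operatorname{Ag}(a,b)\cup\operatorname{Ag}(a,c)\cup\operatorname{Ag}(b,c)$. Two of the pairs $ab,ac,bc$ are both edges or both non-edges, so one of $a,b,c$ also lies in this union. If the three vertices were pairwise opposite, we would have $n\le3h+2$. ∎

The next proposition is the main step.

**Proposition 7.** *Either $\Omega$ has no edges, or $\Omega$ is a complete bipartite graph on $V$.*

*Proof.* If $G$ is intransitive, then (O) and Lemma 6 show that there are exactly two orbits and that $\Omega$ is the complete bipartite graph between them. So assume that $G$ is transitive and that $\Omega$ has an edge.

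For an opposite pair $x,y$, put
$$Z(x,y)=V\setminus\big(\Omega(x)\cup\Omega(y)\big).$$
This set contains neither $x$ nor $y$. Suppose that all these sets are empty, and fix an opposite pair $x,y$. By Lemma 6, $\Omega(x)$ and $\Omega(y)$ partition $V$ into two $\Omega$-independent sets. Every $v\in\Omega(x)$ satisfies $\Omega(v)=V\setminus\Omega(x)$. So $\Omega$ is complete bipartite, as required.

Suppose therefore that $a,b$ are opposite and that $Z=Z(a,b)$ contains a vertex $z$. We derive a contradiction. Complementing $M$ if necessary, assume that $a,b$ are non-adjacent. We first observe:

> **(Z)** If $x,y$ are opposite and non-adjacent, then every vertex of $Z(x,y)$ is adjacent to both.

Indeed, suppose $v\in Z(x,y)$ is not adjacent to $x$. Then $v$ and $y$ are non-neighbours of $x$. They lie in different $G_x$-orbits, because only $y$ is opposite to $x$. By (O), $v\in\Omega(y)$, which is false. The same argument applies with $x$ and $y$ interchanged.

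In particular $Z\subseteq\operatorname{Ag}(a,b)$, so $|Z|\le h$. Also $a$ and $b$ are neighbours of $z$.

**Case 1: $a$ and $b$ lie in the same $G_z$-orbit.**

A neighbour of $z$ in another orbit would be opposite to both $a$ and $b$, contrary to Lemma 6. So $G$ is transitive on ordered pairs of adjacent vertices. Since $z,a$ are not opposite, no adjacent pair is opposite. Moreover, the cardinals
$$\mu=|\Omega(x)\cap\Omega(y)|,\qquad \nu=|\Omega(x)\setminus\Omega(y)|$$
are the same for all ordered adjacent pairs $(x,y)$. We have $\mu\le\nu$, because $\Omega(z)\cap\Omega(a)\subseteq\Omega(z)\setminus\Omega(b)$. We have $\nu\ge1$, because $b\in\Omega(a)\setminus\Omega(z)$.

Let $U$ be the set of vertices adjacent to $b$ but not to $a$. We claim that $|U|\le h$, and may assume $U\neq\emptyset$.

A vertex $x\in U$ is not in $Z$, by (Z). It is not in $\Omega(b)$, being adjacent to $b$. Thus $U\subseteq\Omega(a)$. For $x\in U$, Lemma 6 now gives $\Omega(x)\cap\Omega(a)=\emptyset$, and so
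$$\Omega(x)\cap Z=\Omega(x)\setminus\Omega(b).$$
Hence each vertex of $U$ is opposite to exactly $\nu$ vertices of $Z$. In particular $\nu$ is finite. Each vertex of $Z$ is adjacent to $a$, so it is opposite to at most $\mu$ vertices of $U\subseteq \Omega(a)$. Counting opposite pairs between $U$ and $Z$ gives
$$|U|\,\nu\le|Z|\,\mu\le h\nu,$$
which proves the claim.

By symmetry, at most $h$ vertices are adjacent to $a$ but not to $b$. Since $|\operatorname{Ag}(a,b)|\le h$, we obtain $n\le3h+2$, a contradiction.

**Case 2: $a$ and $b$ lie in different $G_z$-orbits.**

By (O) and Lemma 6, the neighbours of $z$ form exactly two $G_z$-orbits $X_1,X_2$, and every vertex of $X_1$ is opposite to every vertex of $X_2$. One orbit contains $a$ and the other contains $b$, so no neighbour of $z$ is opposite to $z$. By transitivity, no adjacent pair is opposite. Thus (Z) applies to every opposite pair.

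The set $\Omega(z)$ is nonempty, consists of non-neighbours of $z$, and contains no opposite pair. By (O), it is a single $G_z$-orbit. Fix $c\in\Omega(z)$. By Lemma 6 we may number the two orbits so that $c$ is opposite to no vertex of $X_2$. The same is then true of every $c'\in\Omega(z)$, so $X_2\subseteq Z(z,c')$. By (Z), every vertex of $X_2$ is adjacent to every vertex of $\Omega(z)$.

Fix $y\in X_2$. We claim that $\operatorname{Ag}(z,y)\subseteq\operatorname{Ag}(z,c)$. Let $x\in\operatorname{Ag}(z,y)$.

- Suppose $x$ is adjacent to both $z$ and $y$. Then $x$ is not opposite to $y$, so $x\in X_2$. Hence $x$ is adjacent to $c$.
- Suppose $x$ is adjacent to neither. As $x$ is not adjacent to $y$, we have $x\notin\Omega(z)$. As $x$ is not adjacent to $z$, (Z) gives $x\notin Z(z,c)$. Hence $x\in\Omega(c)$, so $x$ is distinct from $c$ and not adjacent to it.

This proves the claim. It follows that the adjacent vertices $z,y$ are opposite, a contradiction. ∎

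**Lemma 8.** *If $\Omega$ has no edges, then $M$ is ${\le}k$-homogeneous. If $\Omega$ is complete bipartite with sides $P,Q$, then every automorphism preserves or interchanges the sides, and every side-preserving partial isomorphism of size at most $k$ extends to a side-preserving automorphism.*

*Proof.* The statement about automorphisms holds because $\Omega$ is $G$-invariant. We prove both extension statements by induction on the size of the map $f$, the empty map being trivial.

Let $f$ have domain $A\cup\{a\}$, where $a\notin A$. Composing with the inverse of an extension of $f|_A$, we may assume that $f$ fixes $A$ pointwise. Let $b=f(a)$, and suppose $b\ne a$. Then $A\subseteq\operatorname{Ag}(a,b)$, and in both situations $a,b$ are not opposite. Lemma 5 supplies an extension. In the bipartite situation it keeps $a$ on its side, so it preserves the sides. ∎

## 4. Proof of Theorem 1

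Assume now that $M$ is not ${\le}k$-homogeneous. By Proposition 7 and Lemma 8, $\Omega$ is complete bipartite, with nonempty sides $P$ and $Q$.

Lemma 8 says that $M$, with its sides as colours, is a ${\le}k$-homogeneous coloured graph. For finite graphs and $k\geq4$ such graphs are classified in [8], where complementation within colour classes, matchings and blow-ups also appear. We give a direct argument that includes $k=3$ and infinite graphs.

Let $\Gamma$ be obtained from $M$ by complementing within $P$ and within $Q$, leaving the pairs between the sides unchanged. Write $\Gamma(x)$ for the neighbourhood of $x$ in $\Gamma$. The graphs $M$ and $\Gamma$ have the same side-preserving partial isomorphisms, and complementing $M$ complements $\Gamma$. For $a\in P$ and $b\in Q$,

$$\operatorname{Ag}(a,b)=\big(\Gamma(a)\,\triangle\,\Gamma(b)\big)\setminus\{a,b\},\qquad |\operatorname{Ag}(a,b)|\le h.\tag{2}$$

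The side-preserving automorphisms are transitive on each side. Let $r_P$ and $r_Q$ be the valencies of $\Gamma[P]$ and $\Gamma[Q]$. Let $d_P$ be the number of neighbours in $Q$ of a vertex of $P$, and define $d_Q$ symmetrically. **If $M$ is infinite, we name the sides so that $P$ is infinite.**

**Lemma 9.** *After complementing $M$ if necessary,*
$$r_P+r_Q\le h,\qquad d_P+d_Q\le h,\qquad 3d_Q<|P|.$$
*If $M$ is finite, then also $3d_P<|Q|$.*

*Proof.* Suppose $M$ is finite. Put $r=r_P+r_Q$ and $\delta=d_P/|Q|=d_Q/|P|$. Complementing if necessary, assume $\delta\le1/2$.

Fix $a\in P$ and average over $b\in Q$. By (2), the mean of $|\operatorname{Ag}(a,b)\cap P|$ is $r_P(1-\delta)+(|P|-1-r_P)\delta$. Adding the corresponding expression for $Q$ gives the mean of $|\operatorname{Ag}(a,b)|$ over $P\times Q$. Therefore
$$r(1-2\delta)+(n-2)\delta\le h.$$
It follows that $\delta\le h/(n-2)<1/3$. Next, $d_P+d_Q=n\delta\le h+2\delta<h+1$. Finally,
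$$r(1-2\delta)\le h-(n-2)\delta\le h(1-2\delta),$$
so $r\le h$.

Suppose $M$ is infinite. By Ramsey's theorem, after complementing if necessary, $P$ contains an infinite $\Gamma$-independent set $I$. By (2), any two $\Gamma$-neighbourhoods have finite symmetric difference. Comparing with a vertex of $I$, we see that every vertex has finitely many $\Gamma$-neighbours in $I$.

Let $b\in Q$ and let $F\subseteq\Gamma(b)$ be finite. Choose $a\in I\setminus F$ with no $\Gamma$-neighbour in $F$. Then $F\subseteq\operatorname{Ag}(a,b)$, so $|F|\le h$. Hence $\Gamma(b)$ is finite, and therefore $\Gamma$ is locally finite.

Now choose $a\in P$ at $\Gamma$-distance at least $3$ from $b$. Then $\operatorname{Ag}(a,b)$ is the disjoint union of $\Gamma(a)$ and $\Gamma(b)$, so $r_P+d_P+r_Q+d_Q\le h$. The inequality $3d_Q<|P|$ holds because $P$ is infinite. ∎

**Lemma 10.** *The graphs $\Gamma[P]$ and $\Gamma[Q]$ are homogeneous, and each is finite or a disjoint union of finite cliques. After possibly interchanging the names of the sides when $M$ is finite, $\Gamma[P]\cong sK_t$ with $s\ge3$ and $t$ finite.*

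*Proof.* Let $\Delta$ be either graph, with valency $r\le k-2$. By Lemma 8, $\Delta$ is ${\le}k$-homogeneous.

If $\Delta$ has no induced three-vertex path, it is a disjoint union of copies of $K_{r+1}$, and so is homogeneous. Otherwise $2$-homogeneity shows that $\Delta$ is connected of diameter $2$, and hence finite. If $r=2$, it is $C_4$ or $C_5$. If $r\ge3$, then $k\ge5$ and Theorem A applies. So in this second situation $\Delta$ is $K_{a\times c}$ with $a\ge2$, or $C_5$, or $K_3\square K_3$. Each of these is homogeneous and has at most $2r+1$ vertices.

This proves the first sentence of the lemma, and the second when $P$ is infinite.

Suppose $M$ is finite and neither $\Gamma[P]$ nor $\Gamma[Q]$ is a disjoint union of at least three cliques. Then
$$3h+3\le n\le(2r_P+2)+(2r_Q+2)\le2h+4.$$
So $h=1$ and equality holds throughout. The two graphs are therefore $2K_2$ and $2K_1$. The numbers $d_P,d_Q$ are both zero or both positive, so $d_P+d_Q\le1$ forces both to be zero. Thus $M=C_4\sqcup K_2$ and $k=3$. But an edge of $C_4$ together with a vertex of $K_2$ is isomorphic to $K_2$ together with a vertex of $C_4$, and no such isomorphism extends. This is a contradiction. ∎

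Thus $M[P]\cong K_{s\times t}$. Let $P_i$ be its parts.

**Lemma 11.** *If there is an edge between $P$ and $Q$, then $M$, with sides $P,Q$, is $L(s;t,u)$ or $C(s;t,u)$, where $u=d_P$.*

*Proof.* For $b\in Q$, let $T(b)$ be its set of neighbours in $P$. Then $1\le|T(b)|=d_Q\le h$. Lemma 8 has three consequences.

(a) Every subset of $P$ inducing a graph isomorphic to $M[T(b)]$ equals $T(b')$ for some $b'\in Q$.

(b) The number $|T(b)\cap T(b')|$ depends only on whether $b,b'$ are equal, adjacent, or distinct and non-adjacent. So it takes at most three values.

(c) The group $G_b$ is transitive on $T(b)$ and on $P\setminus T(b)$.

Suppose some part $P_i$ has vertices both inside and outside $T(b)$. The group $G_b$ permutes the parts, so by (c) every part has this property. For $m=0,1,2,3$, choose $m$ parts, and in each of them replace one vertex of $T(b)$ by a vertex of that part outside $T(b)$. By (a), the resulting set is some $T(b')$, and it meets $T(b)$ in $d_Q-m$ vertices. These four values contradict (b).

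Hence $T(b)$ is a union of $j$ parts, where $j=d_Q/t\ge1$. By Lemma 9, $s>3j$. By (a), every union of $j$ parts occurs as some $T(b')$. So the intersection sizes $0,t,\dots,jt$ all occur, and (b) gives $j\le2$.

Suppose $j=2$. The three intersection sizes then correspond bijectively to the three possibilities in (b). Choose $b_{il}\in Q$ with $T(b_{il})=P_i\cup P_l$. The map
$$(b_{12},b_{13},b_{14})\longmapsto(b_{12},b_{13},b_{23})$$
is a partial isomorphism, since every pair in either triple has intersection size $t$. The first triple has a common neighbour in $P$ and the second does not. This contradicts Lemma 8, as $k\ge3$.

So $j=1$. The sets $Q_i=\{b\in Q:T(b)=P_i\}$ partition $Q$ and have size $u=d_P$. A vertex of $P_i$ is adjacent to a vertex of $Q_l$ exactly when $i=l$. It remains to determine $M[Q]$.

The side-preserving automorphisms permute the parts $P_i$ doubly transitively, by Lemma 8. So if $u=1$, then $M[Q]$ is complete or edgeless.

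If $u\ge2$, then "in the same $Q_i$" and "in different sets $Q_i$" are nonempty relations on pairs of distinct vertices of $Q$, both invariant under the side-preserving automorphisms. These automorphisms are transitive on the edges of $M[Q]$ and on its non-edges. So one relation is adjacency and the other is non-adjacency.

In all cases $M[Q]$ is $K_{s\times u}$ with parts $Q_i$, or $sK_u$ with components $Q_i$. ∎

**Proof of Theorem 1.** Condition (i) implies $k$-homogeneity. Under (ii) we have $\beta<k\le|M|$. Corollary 4 then shows that $M$ is $k$-homogeneous, that (i) fails, and that the last assertion of the theorem holds.

Conversely, let $M$ be $k$-homogeneous but not ${\le}k$-homogeneous. By Lemmas 9–11, up to complementation, $M$ is $K_{s\times t}\sqcup H$ with $H$ homogeneous, or $L(s;t,u)$, or $C(s;t,u)$. Here $s\geq3$, and the sides are those of $\Omega$.

Suppose some automorphism interchanges the sides. Then $M[P]\cong M[Q]$, so $M$ is $K_{s\times t}\sqcup K_{s\times t}$ or $L(s;t,t)$. In the first case $t\ge2$, because $2K_s$ is homogeneous. So $M$ has type 1 or 2.

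Suppose instead that every automorphism preserves the sides. By $k$-homogeneity, the sides cannot both contain a $k$-clique.

- Let $M=K_{s\times t}\sqcup H$. If $H$ were infinite, then $P$ would be infinite by our convention, and both sides would contain $k$-cliques by Lemma 10. So $H$ is finite and $M$ has type 3.
- Let $M=L(s;t,u)$. Then $s<k$, and $t\ne u$ since no automorphism interchanges the sides. After renaming the sides if necessary, $M$ has type 4.
- Let $M=C(s;t,u)$. For $a\in P_1$ and $b\in Q_1$ we have $\operatorname{Ag}(a,b)=Q\setminus\{b\}$. So $su\le h+1$, and $s$ is finite. Moreover $s(t+u)=n\ge3(h+1)\ge3su$, so $t\ge2u$. Thus $M$ has type 5.

In every case no automorphism of $M$ is bad. By $k$-homogeneity there is no bad partial isomorphism of size $k$. Statement (B) now gives $k>\beta$. ∎

## 5. Proof of Theorem 2

Put $s=k-3\ge7$. View $K_3\square K_s$ as an array with three rows and $s$ columns, in which two vertices are adjacent when they share a row or a column. Call the edges *horizontal* or *vertical* accordingly.

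Let $f:X\to Y$ be a partial isomorphism of size $s+3$. If $f$ preserves the direction of every edge, it induces partial injections on the rows and on the columns. Extending these to permutations extends $f$. So suppose that $f$ changes the direction of some edge. Inverting $f$ if necessary, assume that it sends a vertical edge to a horizontal one. Let $X_1$ be the component of $X$ containing that edge.

Two distinct edges with a common end have the same direction exactly when their other ends are adjacent. So $f$ changes the direction of every edge of $X_1$.

Since $|X|\ge10$, some row contains four vertices of $X$. Every $4$-clique is horizontal, so these four vertices lie in a component $X_0\ne X_1$. Distinct components of $X$ use disjoint sets of rows and disjoint sets of columns. Hence $X_1$ uses two rows, $X_0$ uses the third, and $X=X_0\cup X_1$.

Let $X_1$ use $c$ columns. Vertices of $X_1$ in different columns are sent to different rows, and these rows are not used by $f(X_0)$. So $c\le2$, and
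$$|X|\le2c+(s-c)\le s+2,$$
a contradiction. Thus the graph is $k$-homogeneous.

It is not $2$-homogeneous, since horizontal edges lie in $4$-cliques and vertical edges do not. So (i) fails.

The graph is vertex-transitive, so by Corollary 4 it could satisfy (ii) only with type 1 or 2. It and its complement are connected, which excludes type 1. A graph of type 2 and order $n$ has valency $n/2$, and its complement has valency $n/2-1$. Our graph has order $3s$ and valency $s+1<3s/2-1$. So (ii) fails. ∎

## 6. Consequences

Define the *homogeneity spectrum* of a graph to be the set of positive integers $k$ for which it is $k$-homogeneous.

**Corollary 12.** *Let $M$ be a graph of infinite cardinality $\kappa$. Its spectrum fails to be an initial segment of the positive integers if and only if $M$ or its complement has type 1, 2 or 3 with $s=\kappa$. The spectra of infinite graphs are exactly the following sets:*

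- *the empty set and the set of all positive integers;*
- *$\{1,\dots,m\}$ for $m\ge1$;*
- *$\{m,m+1,\dots\}$ for $m\ge3$;*
- *$\{1\}\cup\{m,m+1,\dots\}$ for odd $m\ge5$.*

*Proof.* The first assertion follows from Theorem 1 and the fact that $2$-homogeneity implies $1$-homogeneity. In types 1 and 2 the number $\beta$ is even and at least $4$, and in type 3 it is at least $2$. So every spectrum is in the list.

The graph $K_{\aleph_0\times t}\sqcup K_1$ has $\beta=t+1$, and type 1 has $\beta=2t$. These realise the last two kinds of spectrum. An infinite complete graph has full spectrum. By the first assertion, the one-way and two-way infinite paths have spectra $\emptyset$ and $\{1\}$.

For $m\ge2$, take a countably infinite ${\le}m$-homogeneous graph that is not $(m+1)$-homogeneous [6]. It is $2$-homogeneous, so it is not exceptional. Its spectrum is therefore exactly $\{1,\dots,m\}$. ∎

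In particular, an infinite graph with infinite spectrum is homogeneous or, up to complementation, has type 1, 2 or 3. Ahlman's theorem is the special case of a countable graph with cofinite spectrum. His graphs $\mathcal G_t$, $\mathcal H_{t,1}$ and $\mathcal H_{t,2}$ are our $K_{\aleph_0\times t}$, $K_{\aleph_0\times t}\sqcup K_{\aleph_0\times t}$ and $L(\aleph_0;t,t)$.

For finite graphs, Theorems 1 and A together give a complete list.

**Corollary 13.** *Let $k\ge5$, and let $M$ be a finite graph with at least $3k-3$ vertices. Then $M$ is $k$-homogeneous if and only if $M$ or its complement is a disjoint union of complete graphs of equal size or a graph in the table with $\beta<k$. In that case $M$ is $j$-homogeneous for every $j\ge k$.*

For $k=3$ and $k=4$, complete lists in the same range follow by combining Theorem 1 with [4] and [2].
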